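\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bdry}{\partial}
\newcommand{\s}{\vskip.1in}
\newcommand{\n}{\noindent}
\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\begin{document}
\title[One-sided surfaces and tight contact structures]{The Gabai-Eliashberg-Thurston Theorem for one-sided surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a closed, oriented, irreducible 3-manifold which contains a taut surface, possibly one-sided, carries a hypertight and hence universally tight contact structure. The structure need not be co-orientable. This extends the Gabai-Eliashberg-Thurston theorem to a class of rational homology spheres which includes infinitely many hyperbolic L-spaces. The proof gives a version of that theorem which is equivariant under an involution. We show that the equivariant version fails under a purely homological hypothesis.
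\end{abstract}

\maketitle

By work of Gabai \cite{Ga1} and Eliashberg-Thurston \cite{ET}, a closed, oriented, irreducible 3-manifold $M$ with $H_2(M,\Z)\neq0$ carries a universally tight contact structure. Honda, Kazez and Mati\'c \cite{HKM} reproved this by cut-and-paste methods. The homological hypothesis enters by supplying a norm-minimizing two-sided surface. Here we show that the surface may be one-sided, so that $H_2(M,\Z)$ may vanish.

Let $F\subset M$ be a nonempty closed embedded surface with no sphere or projective plane components. It need not be connected or orientable. Let $W$ be its exterior. We call $F$ {\em taut} if the components of $\bdry W$ can be divided into two sets $R_+$ and $R_-$ which make $W$ a taut sutured manifold with empty suture. This means that $W$ is irreducible and that $R_\pm$ are incompressible and Thurston norm minimizing in $H_2(W)$, where $R_+$ has the boundary orientation and $R_-$ the opposite one.

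\begin{thm}\label{main}
Let $M$ be a closed, oriented, connected, irreducible 3-manifold which contains a taut surface. Then $M$ carries a hypertight, and hence universally tight, contact structure.
\end{thm}

The hypothesis does not depend on the orientation of $M$. If $H_2(M,\Z)\neq0$, an incompressible norm-minimizing surface in a nonzero class is taut, our contact structure is co-orientable, and we recover the Gabai-Eliashberg-Thurston theorem. When $F$ has one-sided components, the contact structure is in general not co-orientable. We therefore drop the convention of \cite{HKM} that contact structures are co-oriented.

\begin{cor}\label{examples}
Each of the following carries a hypertight contact structure, for both orientations:
\be
\item a closed, orientable union of two twisted $I$-bundles over a nonorientable surface with $\chi\leq0$, for any gluing map;
\item a closed, orientable, irreducible 3-manifold which contains two disjoint closed connected nonorientable surfaces with $\chi\geq-1$;
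\item an orientable small cover of a compact right-angled hyperbolic polyhedron;
\item the $3k$-fold cyclic branched cover of the figure-eight knot, for $k\geq2$.
\ee
\end{cor}

The closest earlier result is due to Colin and Honda \cite[Theorem~3.14]{CH2}, who strengthened ``universally tight'' to ``hypertight'' when $H_2(M,\Z)\neq0$. They had already treated toroidal manifolds:

\begin{thm}[Colin-Honda \cite{CH1}]\label{toroidal}
A closed, oriented, irreducible 3-manifold which contains an incompressible torus carries a hypertight contact structure.
\end{thm}

Other general existence theorems start from a co-oriented taut foliation. It yields a universally tight contact structure by Bowden \cite{Bo} and Kazez-Roberts \cite{KR}, and a hypertight one by Zung \cite{Zu} if it is $C^2$. None of these results applies to the manifolds in (4). They are hyperbolic L-spaces, so they are atoroidal, have $H_2=0$, and carry no co-oriented taut foliation \cite{OS1,Bo,KR}.

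We deduce Theorem~\ref{main} from an equivariant statement. Given an orientation-preserving involution $\iota$, call a 1-form $\alpha$ {\em odd} if $\iota^*\alpha=-\alpha$.

\begin{thm}\label{equivariant}
Let $X$ be a closed oriented 3-manifold with an orientation-preserving involution $\iota$. Let $\Sigma\subset X$ be a closed co-oriented surface which meets every component of $X$ and whose components have genus at least two. Suppose that $\iota$ preserves $\Sigma$ and reverses its co-orientation, and that $X$ cut along $\Sigma$ is a disjoint union $W\sqcup\iota W$ of taut sutured manifolds. Then $X$ carries an odd hypertight contact form.
\end{thm}

Here $\iota$ may have fixed points, so the theorem also produces universally tight {\em real} contact structures in the sense of \cite{OzS}. See \cite{To} for recent classification results on such structures.

It is natural to ask whether every irreducible double cover with $b_1>0$ carries an odd hypertight form. It does not.

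\begin{thm}\label{counterexample}
Let $M$ be an oriented Seifert fibered space over $S^2(4,4,4,8)$ whose Euler number satisfies $|e(M)|>9/4$. Then $M$ has a double cover with $b_1\geq2$, but every universally tight contact structure on $M$ is co-orientable. In particular, that double cover has no odd hypertight form.
\end{thm}

Theorem~\ref{main} is a partial answer to the question of whether every Haken manifold carries a tight contact structure \cite[Problem~3.21]{CH2}, with co-orientability not required. We do not settle that question. We also do not know whether all the manifolds in Theorem~\ref{main} carry co-orientable tight contact structures.

Our method comes from \cite{CH2}. There a Reeb field is made transverse to a laminar branched surface, built from parallel copies of a two-sided surface and a chain of curves on it. We arrange this construction to be symmetric across a one-sided surface. For this we use a symmetric chain, we double each layer so that there are no triple points, and we leave the twisted $I$-bundle in the exterior of the branched surface, where contact forms can be averaged.

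Section~\ref{section:adapted} collects the facts we need about contact forms on sutured manifolds. Section~\ref{section:gluing} proves an equivariant Gluing Theorem. In Section~\ref{section:main} we build the branched surface and prove Theorems~\ref{equivariant} and \ref{main}. Section~\ref{section:examples} proves Corollary~\ref{examples} and Theorem~\ref{counterexample}.

\s\n
Throughout:
\be
\item 3-manifolds are compact and oriented, and contact structures are positive.
\item A contact form is {\em hypertight} if it has no contractible closed Reeb orbit. A contact structure is hypertight if it is defined by such a form, where the form is only required to be well defined up to sign.
\item A co-orientation of a surface determines its orientation.
\item $\theta$ is a coordinate on $\R/\Z$.
\ee

\section{Adapted forms}\label{section:adapted}

We regard a sutured manifold as a manifold with corners whose boundary consists of $R_+$, $R_-$ and vertical annuli, the sutures. It is {\em balanced} if it has no closed component, every boundary component contains a suture, and $\chi(R_+)=\chi(R_-)$.

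A contact form $\alpha$ is {\em adapted} if its Reeb field exits transversely along $R_+$, enters transversely along $R_-$, and each suture has a collar with coordinates $(u,\theta,t)$, $u\leq0$, $|t|\leq1$, in which
$$\alpha=C\,dt+\ell e^u\,d\theta .$$
The constant $C>0$ is the same for all sutures. We call $\ell>0$ the {\em length} of the suture.

\begin{thm}[Colin-Honda \cite{CH1}; {\cite[Theorem~3.13]{CH2}}]\label{sutured}
A taut balanced sutured manifold carries an adapted hypertight contact form.
\end{thm}

The next two lemmas are standard; compare \cite[Lemme~5.1]{CH1}.

\begin{lemma}\label{extend}
Let $P$ be a compact, connected, oriented surface. Let $\lambda$ be a germ of 1-form along $\bdry P$ with $d\lambda>0$ and $\int_{\bdry P}\lambda>0$. Then $\lambda$ extends over $P$ with $d\lambda>0$.
\end{lemma}

\begin{proof}
Take any extension $\lambda'$. Choose an area form $\omega$ which equals $d\lambda$ near $\bdry P$ and has total area $\int_{\bdry P}\lambda$. Then $\omega-d\lambda'$ is supported in the interior and has integral zero. So it equals $d\mu$ with $\mu$ supported in the interior, and $\lambda'+\mu$ is the required extension.
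\end{proof}

\begin{lemma}\label{collar}
Let $R$ be a compact oriented surface and let $\beta_0,\beta_1$ be 1-forms with $d\beta_i>0$. Suppose that each component of $\bdry R$ has a collar $\{u\leq0\}$ on which $\beta_0=\beta_1=\ell e^u d\theta$. For any $h_0>0$ there is a contact form on $R\times[0,1]$ such that:
\be
\item it restricts to $\beta_i$ on $R\times\{i\}$, for $i=0,1$;
\item it equals $h_0\,dt+\beta_0$ near $\bdry R\times[0,1]$;
\item its Reeb field is positively transverse to every $R\times\{t\}$.
\ee
\end{lemma}

\begin{proof}
Let $\beta_t=(1-t)\beta_0+t\beta_1$ and $\alpha=\beta_t+h\,dt$, where $h>0$ is a function on $R$. Then
$$\alpha\wedge d\alpha=dt\wedge(h\,d\beta_t+\beta_t\wedge dh-\beta_t\wedge\dot\beta_t).$$
Outside the collars take $h$ to be a large constant. In the collars take $h=h(u)$ nonincreasing and equal to $h_0$ near $u=0$. There the bracket equals $(h-h')\,d\beta_0$. So $\alpha$ is contact, and (3) holds because $d\beta_t>0$.
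\end{proof}

Suppose two contact forms are given on the two sides of a surface, with the same restriction $\beta$ to it and with Reeb fields crossing it in the same direction. In the collars given by the Reeb flows, both forms are $dz+\beta$. Hence they glue to a smooth contact form.

\section{Gluing along branched surfaces without triple points}\label{section:gluing}

Let $B\subset X$ be a co-oriented branched surface whose branch locus is a disjoint union of circles. Let $N(B)$ be a fibered neighborhood, with projection $\pi:N(B)\to B$. The exterior $Y$ of $N(B)$ is a sutured manifold with one suture for each branch circle. Its subsurface $R_+(Y)$ is the part of the horizontal boundary along which the co-orientation points out of $Y$.

The {\em sectors} of $B$ are the compact surfaces obtained by cutting along the branch locus. Each branch circle $e$ occurs three times as a boundary circle of a sector. We give the sign $+$ to the two occurrences on the two-sheeted side of $e$, and the sign $-$ to the occurrence on the one-sheeted side. {\em Positive weights} on $B$ are numbers $b_e>0$ such that the signed sum of the $b_e$ over the boundary of each sector is positive.

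We use two results on essential laminations.

\begin{thm}[Li \cite{Li}]\label{li}
A branched surface in a closed orientable 3-manifold fully carries an essential lamination if the following hold:
\be
\item its exterior is irreducible and contains no monogon;
\item its horizontal boundary is incompressible in the exterior and has no sphere or disk components;
\item it carries no torus which bounds a solid torus;
\item it has no sink disk.
\ee
\end{thm}

A sink disk is a certain kind of disk sector, so (4) holds if no sector is a disk.

\begin{thm}[Gabai-Oertel {\cite[Theorem~1]{GO}}]\label{go}
Let $\gamma$ be a closed curve which meets an essential lamination $\Lambda$ and is transverse to it. Suppose that no arc of $\gamma-\Lambda$ can be pushed into a leaf, relative to its endpoints, within its completed complementary region. Then $\gamma$ is not contractible.
\end{thm}

\begin{thm}[Gluing Theorem]\label{gluing}
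Let $X$ be a closed 3-manifold with an orientation-preserving involution $\iota$, and let $B\subset X$ be as above. Suppose that $\iota$ preserves $B$, reverses its co-orientation, and permutes the branch circles freely. Suppose also:
\be
\item[(a)] $B$ admits positive weights.
\item[(b)] $Y$ is obtained from $G\sqcup\iota G\sqcup(P\times[-1,1])$ by gluing every suture of $G\sqcup\iota G$ to a suture of the product, matching $R_\pm$ with $R_\pm$. Here $G$ is a taut balanced sutured manifold whose components are $\pi_1$-injective in $X$. On the product, $\iota(p,t)=(\sigma p,-t)$ for an involution $\sigma$ of the compact surface $P$.
\item[(c)] Every component of $\bdry P$ is homotopically nontrivial in $X$. Every component of $P$ has a {\em free} boundary circle, that is, one whose suture is not glued to $G\sqcup\iota G$.
\ee
Then $X$ carries an odd hypertight contact form.
\end{thm}

\begin{proof}
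The free circles of $\bdry P$ correspond to the sutures of $Y$, and so to the branch circles. After averaging the weights we may assume $b_{\iota e}=b_e$. We take $N(B)$ and its fibers to be $\iota$-invariant.

\s\n
{\it Step 1: the form on $N(B)$.} Near a branch circle $e$, identify $N(B)$ with
$$\{(u,\theta,z):|u|<\delta,\ |z|\leq3\}-\{u<0,\ |z|<2\}.$$
The fibers are directed by $\bdry_z$, the two-sheeted side is $u<0$, and the suture is $\{u=0,\ |z|\leq2\}$. Since $\iota$ permutes the branch circles freely, we can arrange that it maps the chart of $e$ to that of $\iota e$ by $(u,\theta,z)\mapsto(u,-\theta,-z)$.

Set $\beta=b_ee^ud\theta$ on $B$ near $e$. The integral of $\beta$ over the boundary of a sector is the signed sum of the weights. So Lemma~\ref{extend} extends $\beta$ over $B$ with $d\beta>0$. Using a partition of unity on $B$, extend $z$ to a function on $N(B)$ with positive derivative along the fibers.

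The involution reverses both the orientation of $B$ and the direction of the fibers. We may therefore replace $\beta$ by $\frac12(\beta-\iota^*\beta)$ and $z$ by $\frac12(z-z\circ\iota)$. This preserves both positivity conditions and changes nothing near the branch circles. Now
$$\alpha_N=dz+\pi^*\beta$$
is an odd contact form on $N(B)$ whose Reeb field is tangent to the fibers. By Stokes' theorem, $B$ carries no closed surface.

\s\n
{\it Step 2: the form on $Y$.} Theorem~\ref{sutured} gives an adapted hypertight form $\alpha_G$ on $G$. Rescale it on each component so that $C$ takes a common value $\varepsilon<1$, and so that the total length of all sutures is less than $\frac12\min b_e$. On $\iota G$ use $-\iota^*\alpha_G$.

Orient $P$ as $P\times\{1\}\subset R_+(Y)$. Then $\sigma$ reverses the orientation of $P$. Define a germ $\lambda$ along $\bdry P$ as follows.
\begin{itemize}
\item Along a circle glued to a suture of length $\ell$, put $\lambda=\ell e^ud\theta$ with $u\geq0$.
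\item Along the free circle corresponding to $e$, put $\lambda=b_ee^ud\theta$ with $u\leq0$.
\end{itemize}
The components of $\bdry P$ are permuted freely by $\sigma$, so we may choose these germs with $\sigma^*\lambda=-\lambda$. Each component of $P$ has a free circle, so the integral of $\lambda$ over its boundary is positive. Extend $\lambda$ by Lemma~\ref{extend} and replace it by $\frac12(\lambda-\sigma^*\lambda)$.

The form $\varepsilon\,dt+\lambda$ on $P\times[-1,1]$ is odd and contact. After an equivariant isotopy of the gluing maps, it fits together with the forms on $G$ and $\iota G$. We obtain an odd adapted form $\alpha_Y$ on $Y$, with $C=\varepsilon$, whose suture at $e$ has length $b_e$.

\s\n
{\it Step 3: joining the two forms.} Isotope the identification of $\bdry Y$ with $\bdry N(B)$ equivariantly so that the coordinates $(u,\theta)$ agree near each suture. This is possible because the sutures are permuted freely. The restrictions of $\alpha_Y$ and $\alpha_N$ to $R_+(Y)$ are then primitives of area forms which agree near the boundary.

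Insert a collar $R_+(Y)\times[0,1]$ between $Y$ and $N(B)$, and give it the form of Lemma~\ref{collar} with $h_0=2-\varepsilon$. Along $R_-(Y)=\iota R_+(Y)$ insert the image of this collar, with the form that makes the result odd. The Reeb time across a suture of the enlarged $Y$ is now
$$2\varepsilon+2(2-\varepsilon)=4,$$
as it is in $N(B)$. Near the suture at $e$, all the pieces therefore fit together as $dz+b_ee^ud\theta$. Elsewhere they glue as explained at the end of Section~\ref{section:adapted}. Inserting collars does not change the equivariant diffeomorphism type, so we obtain an odd contact form $\alpha$ on $X$.

\s\n
{\it Step 4: closed orbits.} We check the hypotheses of Theorem~\ref{li}. Decomposing $Y$ along the glued annuli gives $G\sqcup\iota G\sqcup(P\times[-1,1])$, which is taut. Hence $Y$ is taut \cite[Lemma~3.12]{Ga1}, so it is irreducible and $R_\pm(Y)$ are incompressible. There is no monogon, because a closed curve in $\bdry Y$ crosses the sutures an even number of times. By Step 1, $B$ carries no closed surface. By (c), the branch circles are homotopically nontrivial, so neither a sector nor a component of $R_\pm(Y)$ is a disk. Thus $B$ fully carries an essential lamination $\Lambda$, which inherits the co-orientation.

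Let $\gamma$ be a closed Reeb orbit of $\alpha$. Suppose first that $\gamma$ meets $N(B)$. Then it contains a fiber, so it meets $\Lambda$, and it is positively transverse to $\Lambda$. Each arc of $\gamma-\Lambda$ runs from the positive side of a leaf to the negative side of a leaf. Its endpoints lie on different boundary components of its completed complementary region, so it cannot be pushed into a leaf. By Theorem~\ref{go}, $\gamma$ is not contractible.

Every orbit which meets one of the inserted collars or $P\times[-1,1]$ reaches $N(B)$ in forward or backward time. So if $\gamma$ misses $N(B)$, it lies in $G$ or in $\iota G$. It is not contractible there, and by $\pi_1$-injectivity it is not contractible in $X$.
\end{proof}

\section{The one-sided Gabai-Eliashberg-Thurston Theorem}\label{section:main}

Call two disjoint simple closed curves on a connected surface {\em independent} if their union does not separate. A {\em chain} is a sequence of curves in which consecutive terms are independent.

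On a closed oriented surface of genus at least two, any two nonseparating curves are joined, up to isotopy, by a chain of positive length. Indeed, it is classical that they are joined by a sequence in which consecutive curves meet exactly once. Two curves which meet once lie in a one-holed torus, and a nonseparating curve in its complement is independent of both.

\begin{lemma}\label{chain}
Let $\tau$ be an orientation-reversing involution of a closed, connected, oriented surface $\Sigma_0$ of genus at least two. Let $c$ be a nonseparating curve. Up to isotopy, there is a chain $c=c_0,c_1,\dots,c_n$ with $n\geq2$ and $\tau c_i=c_{n-i}$, such that either $n$ is odd, or $n$ is even and $\tau$ fixes $c_{n/2}$ pointwise.
\end{lemma}

\begin{proof}
Suppose that some fixed circle $a$ of $\tau$ is nonseparating. Join $c$ to $a$ by a chain and continue by its mirror image.

Otherwise we claim that some curve $a$ is independent of $\tau a$. If $\tau$ has a fixed circle, that circle separates $\Sigma_0$ into two halves of positive genus which $\tau$ exchanges. Take $a$ nonseparating in one half. If $\tau$ is free, then $\Sigma_0/\tau$ is nonorientable with $\chi\leq-1$, so it is the connected sum of a torus and a nonorientable surface. A nonseparating curve in the torus summand has connected nonorientable complement. Its two lifts $a$ and $\tau a$ therefore have connected complement.

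Now join $c$ to $a$ by a chain, and continue from $\tau a$ by the mirror image of that chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equivariant}]
We construct a branched surface which satisfies the hypotheses of the Gluing Theorem. Choose a collar $\Sigma\times[-1,1]$ on which $\iota(x,t)=(\tau x,-t)$. Here $\tau$ is an orientation-reversing involution of $\Sigma$. We take $W\sqcup\iota W$ to be the exterior of this collar.

\s\n
{\it Step 1: decomposing $W$.} The image of $H_2(W,\bdry W;\Q)$ in $H_1(\bdry W;\Q)$ is Lagrangian. So its projection to the homology of each boundary component is nonzero. Choose an integral class in $H_2(W,\bdry W)$ whose boundary is nonzero on every component of $\bdry W$.

By \cite[Lemma~0.7]{Ga2}, this class is represented by a surface $S$ such that decomposing $W$ along $S$ gives a taut sutured manifold $G$, and $S$ meets each component of $\bdry W$ in parallel, coherently oriented, nonseparating curves. These families are nonempty by the choice of class. We discard the closed components of $S$, which preserves tautness \cite[Lemma~3.5]{Ga1}.

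Each component of $\bdry W$ cut along $\bdry S$ is adjacent to both a positive and a negative side of $S$, and so is adjacent to a suture of $G$. Hence every component of $\bdry G$ contains a suture, and $G$ is balanced. The surfaces $\Sigma$ and $S$ are incompressible, so the components of $G$ are $\pi_1$-injective in $X$. Co-orient $\iota S$ so that $\iota$ reverses the co-orientation of $S\cup\iota S$.

\s\n
{\it Step 2: symmetric chains.} Let $\Sigma_0$ be a component of $\Sigma$. The surface $S\cup\iota S$ meets the bottom of its collar in parallel copies of a curve $c^-$, and the top in parallel copies of a curve $c^+$. Choose a chain $c^-=c_0,\dots,c_n=c^+$ on $\Sigma_0$ with $n\geq1$, in the following way.
\begin{itemize}
\item If $\tau\Sigma_0=\Sigma_0$, then $c^+=\tau c^-$, and we use Lemma~\ref{chain}.
\item If $\tau\Sigma_0\neq\Sigma_0$, we choose any chain on one of these two components and use its reversed image on the other.
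\end{itemize}
Realize the chains by geodesics of a $\tau$-invariant hyperbolic metric, and isotope $S$ so that $\bdry S$ lies in thin neighborhoods of the end curves. From now on $c_0$ and $c_n$ denote the whole families of parallel curves. Reparametrize the collar of $\Sigma_0$ as $\Sigma_0\times[-\frac12,n+\frac12]$, with $\iota(x,t)=(\tau x,n-t)$. The integer $n$ depends on the component.

\s\n
{\it Step 3: the branched surface.} Let $H$ be the union, over all components $\Sigma_0$, of the {\em sheets}
$$\Sigma_0\times\{i\pm\tfrac14\},\qquad 0\leq i\leq n.$$
They are co-oriented like $\Sigma$. Define vertical annuli
$$A_i=c_i\times\big([i-\tfrac34,i+\tfrac34]\cap[-\tfrac12,n+\tfrac12]\big).$$
Thus $A_i$ crosses the two sheets of layer $i$ and ends on the nearest sheet of each adjacent layer. The families $A_0$ and $A_n$ continue $S\cup\iota S$. The $A_i$ are pairwise disjoint, since only consecutive ones overlap in height.

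Let $T$ be the union of $S\cup\iota S$ and all the $A_i$. Extend the co-orientation of $S\cup\iota S$ over $T$ so that $\iota$ reverses it. There is no obstruction: an annulus preserved by $\iota$ lies over a fixed circle of $\tau$, and $\iota$ exchanges its two sides.

The set $H\cap T$ is a disjoint union of circles. We call those in the interior of $T$ {\em crossings}, and those in $\bdry T$ {\em ends}. No sheet lies at height $n/2$, so $\iota$ permutes these circles freely.

Perform the oriented cut-and-paste of $H$ and $T$ at every crossing, and call the resulting surface $Z$. Then make $Z$ tangent to the sheet at every end, compatibly with the co-orientations. Done equivariantly, this gives a co-oriented branched surface $B$ whose branch circles are the ends. The involution preserves $B$ and reverses its co-orientation.

\s\n
{\it Step 4: positive weights.} We first show that every component of $Z$ has nonempty boundary. A component of a sheet of layer $i$, cut along $c_i$, has two boundary circles. One lies on a positive side of $c_i$ and the other on a negative side. In $Z$, one of them is therefore joined to the part of $A_i$ above the sheet, and the other to the part below. Following these annuli upward if $i<n$, and downward if $i=n$, we reach an end. Every piece of $T$ is joined to a piece of a sheet, because $S$ has no closed components. This proves the assertion.

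Each sheet contains at most one family of ends, namely a copy of $c_{i-1}$ or of $c_{i+1}$. That family is either a single curve or a set of coherently oriented parallel curves, and it is independent of $c_i$. So the branch circles cut each component $Z_0$ of $Z$ into one {\em main sector}, which contains $\bdry Z_0$, together with annuli lying between parallel ends.

Choose weights $b_e\in[1,1+\eta]$ which, within each parallel family, increase strictly toward the one-sheeted side. An annular sector between consecutive ends $e$ and $e'$ then has signed sum $b_{e'}-b_e>0$. In a main sector, each circle of $\bdry Z_0$ contributes at least $1$, and each family of ends in the interior of $Z_0$ contributes at least $-\eta$. For small $\eta$ the weights are positive. This is (a).

\s\n
{\it Step 5: the exterior.} Cut $X$ along $H\cup T$. The pieces are $G$, $\iota G$, and {\em slabs} $Q\times J$. Here $J$ is an interval between consecutive sheets, and $Q$ is a component of $\Sigma_0$ cut along the curves whose annuli run over $J$.

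A corner of a piece is a suture when the co-orientation points into the piece along one adjacent face and out of it along the other. Each vertical face of a slab has exactly one such corner, so slabs are product sutured manifolds. At a crossing, two opposite corners are sutures, and the cut-and-paste joins exactly these two. At an end, one of the two corners is a suture, and it becomes the cusp of $B$.

All sutures of $G\sqcup\iota G$ lie at crossings, opposite to slabs. The slabs glue to one another along sutures to form a product $P\times[-1,1]$. Its free sutures are those at the ends.

A slab is either moved off itself by $\iota$, or is preserved and acted on by $(x,t)\mapsto(\tau x,n-t)$. In the second case $\iota$ permutes its vertical faces freely. Indeed, $\tau$ either exchanges the two middle curves of the chain or exchanges the two sides of the middle curve. The product structure can therefore be chosen so that $\iota(p,t)=(\sigma p,-t)$. This is (b).

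Every component of $\bdry P$ is isotopic to a nonseparating curve on the incompressible surface $\Sigma$, so it is homotopically nontrivial. It remains to find free circles.

Consider first a slab with $J=[i+\frac14,i+\frac34]$. For one of $j=i,i+1$, the surface $Q$ is adjacent to both a positive and a negative side of $c_j$. Of the two corresponding vertical faces, one has its suture at the top and the other at the bottom. The annuli $A_j$ end at one of these two heights, so the slab has a free suture.

Now consider a slab with $J=[i-\frac14,i+\frac14]$. It has one suture at the top and one at the bottom, both at crossings. Since $n\geq1$, it is glued to a slab of the first kind. This proves (c), and Theorem~\ref{gluing} gives the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be a taut surface with exterior $W$. The surface $\bdry W$ is incompressible in $M$. If one of its components is a torus, Theorem~\ref{toroidal} applies. So assume that all its components have genus at least two.

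Collapsing the fibers of the $I$-bundle neighborhood of $F$ presents $M$ as $W/\rho$, where $\rho$ is a free involution of $\bdry W$. Let $\kappa:\bdry W\to\{\pm1\}$ take the value $\pm1$ on $R_\pm$. Form $X$ from $W\times\{\pm1\}$ by the identifications
$$(x,s)\sim(\rho x,s')\quad\text{for $x\in\bdry W$, whenever } s\,\kappa(x)=-s'\kappa(\rho x).$$
Then $X$ is a double cover of $M$, possibly disconnected, with deck transformation $\iota(x,s)=(x,-s)$.

Let $\Sigma$ be the preimage of $F$. Co-orient it to point out of $W\times\{s\}$ where $s\,\kappa=1$. The identifications make this consistent, and $\iota$ reverses the co-orientation. Cutting $X$ along $\Sigma$ gives the taut sutured manifold $W$ and a copy of it with $R_+$ and $R_-$ exchanged.

Theorem~\ref{equivariant} now gives an odd hypertight form on $X$. Up to sign it descends to $M$, where it defines a hypertight contact structure $\xi$. If $F$ is co-oriented and $R_\pm$ are its two sides, then $X$ consists of two copies of $M$, and $\xi$ is co-orientable.

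Finally, the form lifts to a hypertight form on every finite cover of $X$. By Hofer's theorem \cite{Ho}, a closed contact 3-manifold with a hypertight form is tight. The group $\pi_1(M)$ is residually finite \cite{He}, so an overtwisted disk in the universal cover would embed in one of these finite covers. Hence $\xi$ is universally tight.
\end{proof}

\section{Examples and a counterexample}\label{section:examples}

\begin{proof}[Proof of Corollary~\ref{examples}]
(1) The manifold is irreducible. Let $F$ be the union of the two zero sections. Its exterior is the product of an interval with a surface of positive genus, so $F$ is taut.

(2) Let $F_0,F_1$ be the two surfaces. By Theorem~\ref{toroidal} we may assume that $M$ has no incompressible torus. Then every sphere or torus in $M$ separates, and one of its sides lies in a ball or is a solid torus. Neither a ball nor a solid torus contains a closed nonorientable surface. So no sphere or torus separates $F_0$ from $F_1$.

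It follows that $\chi(F_0)=\chi(F_1)=-1$. The exterior $W$ of $F_0\cup F_1$ is irreducible and is bounded by two surfaces $R_\pm$ of genus two. Any surface in $W$ homologous to $R_+$ has a component with nonzero intersection number with an arc from $R_-$ to $R_+$. That component is not a sphere or a torus. Hence $R_\pm$ are norm minimizing and incompressible, and $F_0\cup F_1$ is taut.

(3) A compact right-angled hyperbolic polyhedron has at least twelve pentagonal faces, and each of them meets only five other faces. So two pentagons are disjoint. In a small cover \cite{DJ}, the preimage of a pentagon is a closed connected embedded surface tiled by four right-angled pentagons. It has $\chi=-1$ and so is nonorientable. Now apply (2).

(4) Let $M_n$ be the $n$-fold cyclic branched cover of the figure-eight knot. It is the double branched cover of the alternating closure of the braid $(\sigma_1\sigma_2^{-1})^n$ \cite{MV}, and hence is an L-space \cite{OS2}. It is hyperbolic for $n\geq4$ \cite{HeKM}. The manifold $M_3$ is the flat Hantzsche-Wendt manifold, and its deck group acts by isometries \cite{Du}.

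The holonomy group of $M_3$ consists of the identity and the half-turns about three orthogonal axes. The planes orthogonal to one axis descend to a foliation of $M_3$ by compact leaves. Let $K\subset M_3$ be the branch curve. A generator of the deck group lifts to a rotation of order three about a lift of $K$. This rotation normalizes the holonomy group, so it permutes the three axes, and it must do so cyclically. Thus $K$ runs in a diagonal direction and is transverse to the foliation.

Since $M_{3k}$ is a branched cover of $M_3$ along $K$, it too is foliated by compact leaves. It is therefore a surface bundle or a union of two twisted $I$-bundles. As $b_1(M_{3k})=0$, it is the latter, and (1) applies.
\end{proof}

The counterexample rests on the following classification.

\begin{thm}[Giroux {\cite[Th\'eor\`emes 2.3 and 4.4]{Gi}}; see also \cite{H}]\label{giroux}
Let $V$ be an oriented circle bundle over a closed oriented surface $S$ of genus at least two, and let $\xi$ be a co-orientable universally tight contact structure on $V$. Then one of the following holds.
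\be
\item $\xi$ is isotopic to a structure transverse to the fibers.
\item $\xi$ is isotopic to an $S^1$-invariant structure which is tangent to the fibers exactly over a nonempty multicurve $\Gamma\subset S$ with no contractible components. The isotopy class of $\Gamma$ is determined by $\xi$.
\ee
\end{thm}

Co-orient the model structure, and let $S_\pm\subset S$ be the regions over which it is positively or negatively transverse to the fibers. In case (1), one of them is all of $S$. If $f\in H_1(V,\Z)$ is the class of the fiber, then
\begin{equation}\label{euler}
PD\,e(\xi)=\big(\chi(S_+)-\chi(S_-)\big)f.
\end{equation}
To see this, take a vector field on $S$ which directs the projection of $\xi$ along $\Gamma$. It is transverse to $\Gamma$ and lifts to a section of $\xi$. The zeros of this section are the fibers over the zeros of the vector field, with their signs reversed over $S_-$.

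\begin{proof}[Proof of Theorem~\ref{counterexample}]
Let $O=S^2(4,4,4,8)$, so that $\chi(O)=-9/8$. Sending the four cone generators to $1\in\Z/2$ defines a double cover of $M$. It is Seifert fibered over a torus with four cone points, so it has $b_1\geq2$.

Let $\xi$ be a universally tight contact structure on $M$, and let $w=w_1(\xi)$. The group $\pi_1(M)$ has a relation $c^4f^b=1$ with $b$ odd, so $w$ vanishes on the regular fiber. Hence $w$ factors through the orbifold fundamental group of $O$.

Choose a regular cover of $O$ by a closed surface $S$, of degree $n$ and with deck group $D$, such that $w$ vanishes on $\pi_1(S)$. The induced cover $V\to M$ is a circle bundle over $S$ with deck group $D$. Its fiber class $f$ has order $n|e(M)|>9n/4$. The lift $\widetilde\xi$ of $\xi$ is co-orientable, so Theorem~\ref{giroux} applies to it. Put $d=\chi(S_+)-\chi(S_-)$. We claim that
$$|d|=9n/8\quad\text{or}\quad|d|=n/8.$$

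In case (1) we have $|d|=|\chi(S)|=9n/8$.

In case (2), the isotopy class of $\Gamma$ is $D$-invariant. Give $S$ a hyperbolic metric lifted from $O$, and let $\Gamma^*$ be the union of the geodesics isotopic to components of $\Gamma$. It is embedded and $D$-invariant. It avoids the preimages of the cone points, since a geodesic through such a point would cross its image under a rotation of order four.

So $\Gamma^*$ covers a nonempty union of disjoint simple closed geodesics in $O$ which avoid the cone points. On a sphere with four cone points, such a union is a single curve. It cuts $O$ into two disks, with orbifold Euler characteristics $-1/2$ and $-5/8$.

Every component of $\Gamma^*$ corresponds to the same number of parallel curves of $\Gamma$. If this number is even, all components of $S-\Gamma^*$ have the same sign, and $|d|=9n/8$. If it is odd, the sign depends on which of the two disks a component covers, and $|d|=n/8$. This proves the claim.

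Thus $0<2|d|\leq9n/4$, which is less than the order of $f$. By \eqref{euler}, $e(\widetilde\xi)\neq-e(\widetilde\xi)$. Every element of $D$ preserves $f$ and the orientation of $V$, and so preserves $e(\widetilde\xi)$. No element of $D$ can therefore reverse the co-orientation of $\widetilde\xi$, and $\xi$ is co-orientable.

An odd hypertight form on the double cover would define a contact structure on $M$ which is not co-orientable. As in the proof of Theorem~\ref{main}, that structure would be universally tight. So no such form exists.
\end{proof}

\end{document}
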